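\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{ex}[theorem]{Example}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\Cont{{\rm Cont}}
\def\dist{{\rm dist}}

\begin{document}

\title[Legendrian leaves and the rigid locus]{Legendrian leaves and the rigid locus in contact topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Shelukhin--Chekanov--Hofer pseudo-metric on the orbit of a closed submanifold $N$ of a contact manifold $M^{2n+1}$. For $\dim N=n$ and $M$ closed, its (non-)degeneracy is decided by the dichotomy of Rosen and Zhang together with a theorem of Dimitroglou Rizell and Sullivan. We treat submanifolds of higher dimension, which need not contain any closed Legendrian. If $N$ has dimension $n+1$ and is transverse to the contact structure, we show that its rigid locus is the union of the complete Legendrian leaves lying in $N$. Hence the pseudo-metric is non-degenerate exactly when $N$ is coisotropic. This covers every closed pre-Lagrangian in every closed contact manifold. In all dimensions we prove non-degeneracy for coisotropic submanifolds with a Riemannian characteristic foliation. Both results follow from an energy inequality, with optimal exponent, for complete immersed Legendrians of bounded geometry. It also holds in open contact manifolds of bounded geometry.
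\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

Chekanov \cite{Che00} proved that Hofer's norm induces a genuine metric on the orbit of a closed Lagrangian in a geometrically bounded symplectic manifold. Usher conjectured that this property characterizes the coisotropic submanifolds among all closed ones (Conjecture 1.2 in \cite{Ush14}). Rosen and Zhang \cite{RZ20} brought the question to contact topology, in the following form.

Let $(M^{2n+1},\xi=\ker\alpha)$ be a connected contact manifold with $n\geq1$, and let $\Cont_0(M,\xi)$ be the group of time-one maps of compactly supported contact isotopies. Shelukhin's norm \cite{She17}, and the pseudo-metric that it induces on the orbit $\mathcal L(N)$ of a closed subset $N\subsetneq M$, are
\[
\|\phi\|_\alpha=\inf_{\phi^1_H=\phi}\int_0^1\max_M|H_\tau|\,d\tau,
\qquad
\delta_\alpha(N_1,N_2)=\inf_{\phi(N_1)=N_2}\|\phi\|_\alpha .
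\]

\begin{dfn}(Definition 1.8 in \cite{RZ20}, after \cite{Ush14})
Let $\bar\Sigma_N$ be the group of all $\phi\in\Cont_0(M,\xi)$ with $\delta_\alpha(N,\phi(N))=0$. The {\it rigid locus} of $N$ is the closed set $R_N=\bigcap_{\phi\in\bar\Sigma_N}\phi^{-1}(N)$.
\end{dfn}

The pseudo-metric is non-degenerate when $R_N=N$, and it vanishes when $R_N=\emptyset$. A submanifold $N$ is {\it coisotropic} if $T_xN\cap\xi_x$ is a coisotropic subspace of $(\xi_x,d\alpha)$ for every $x\in N$. Rosen and Zhang showed that this is necessary for non-degeneracy, and that $\delta_\alpha$ is non-degenerate for closed hypersurfaces. Their main result, Theorem 1.10 in \cite{RZ20}, says that for a closed connected $N$ of dimension $n$ only the two extremes $R_N=N$ and $R_N=\emptyset$ occur.

They conjectured that closed Legendrians always have $R_N=N$. This was proved by Usher \cite{Ush21} in the hypertight case, by Hedicke \cite{Hed21} in the orderable case, and by Dimitroglou Rizell and Sullivan whenever $M$ is an open subset of a closed contact manifold (Theorem 1.5 in \cite{DRS24}). For related work on closed Legendrians see \cite{Oh21,AIKL25}. For general open $M$ the conjecture is false \cite{Can23,Nak23,NdP26}.

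These results apply to a submanifold of dimension strictly between $n$ and $2n$ through the closed Legendrians that it contains, and there may be none. A coisotropic submanifold of dimension $n+1$ transverse to $\xi$ is foliated by Legendrians, but all the leaves can be dense. We therefore work with the following larger class.

\begin{dfn}\label{dfn-tame}
We say that $(M,\alpha)$ has {\it bounded geometry} if $\xi$ has a $d\alpha$-compatible complex structure $J$, extended by zero on the Reeb field, with the following properties. The metric $g=\alpha^2+d\alpha(\cdot,J\cdot)$ is complete and has positive injectivity radius, and its curvature, $\alpha$ and $J$ are bounded together with each of their covariant derivatives.

A Legendrian immersion $\iota:\Lambda\to M$ of a manifold without boundary is {\it tame} if $\iota^*g$ is complete and the second fundamental form is bounded together with each of its covariant derivatives.
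\end{dfn}

Every closed contact manifold has bounded geometry. A tame immersion need not be proper or injective, and $\Lambda$ may have any number of components. Our basic result is the following inequality.

\begin{theorem}\label{thm-energy}
Let $(M,\alpha)$ have bounded geometry and let $\iota:\Lambda\to M$ be a tame Legendrian immersion. There is $c>0$ such that for all $\phi\in\Cont_0(M,\xi)$ and all $x\in\iota(\Lambda)$,
\[
\|\phi\|_\alpha\geq c\,\min\big\{1,\ \dist\big(x,\phi(\iota(\Lambda))\big)\big\}^2 .
\]
\end{theorem}

The exponent $2$ is optimal, see Example \ref{ex-sharp}.

\begin{cor}\label{cor-rigid}
Let $(M,\alpha)$ have bounded geometry and let $N\subsetneq M$ be a closed subset. The image of every tame Legendrian immersion with values in $N$ lies in $R_N$. If these images are dense in $N$, then $\delta_\alpha$ is non-degenerate on $\mathcal L(N)$.
\end{cor}

In particular $\delta_\alpha$ is non-degenerate for every properly embedded tame Legendrian, compact or not. For closed Legendrians, an extension to open manifolds of bounded geometry was anticipated in Remark 1.6(2) of \cite{DRS24}.

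Our main application concerns the first dimension not covered by the dichotomy. If $N^{n+1}$ is transverse to $\xi$, then $TN\cap\xi$ is a hyperplane field on $N$, in general not integrable. A {\it complete leaf} of $N$ is a connected, injectively immersed, $n$-dimensional integral manifold of this field whose induced metric is complete.

\begin{theorem}\label{thm-main}
Let $(M^{2n+1},\alpha)$ be closed, or more generally of bounded geometry. Let $N$ be a closed submanifold of dimension $n+1$ transverse to $\xi$. Then $R_N$ is the union of the complete leaves of $N$. Moreover:
\begin{itemize}
\item[(1)] $\delta_\alpha$ is non-degenerate on $\mathcal L(N)$ if and only if $N$ is coisotropic. In that case there is $c>0$ such that for all $N'\in\mathcal L(N)$,
\[
\delta_\alpha(N,N')\geq c\,\min\big\{1,\ \max_{x\in N}\dist(x,N')\big\}^2 .
\]
\item[(2)] $\delta_\alpha\equiv0$ if and only if $N$ has no complete leaf.
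\end{itemize}
\end{theorem}

Intermediate rigid loci do occur in this dimension, see Example \ref{ex-mid}.

\begin{ex}\label{ex-prelag}
Let $N^{n+1}$ be a closed pre-Lagrangian, that is, $e^f\alpha|_N$ is a closed form for some function $f$. It is transverse to $\xi$, since otherwise some $\xi_x$ would contain an isotropic subspace of dimension $n+1$. It is also coisotropic. So $\delta_\alpha$ is non-degenerate for every closed pre-Lagrangian of every closed contact manifold, including the overtwisted ones.

For instance, take the torus $\{|z_i|^2=a_i\text{ for all }i\}\subset S^{2n+1}$ with rationally independent $a_i>0$. It contains no closed Legendrian, and a copy of it lies in every Darboux ball.
\end{ex}

In any dimension, a coisotropic submanifold $N$ transverse to $\xi$ carries a {\it characteristic foliation}, tangent to $(TN\cap\xi)^{\perp_{d\alpha}}$. Recall that a foliation is {\it Riemannian} if its normal bundle has a holonomy-invariant metric. Examples are fibrations, and orbit foliations of locally free actions of connected subgroups of a compact transformation group. The subgroup need not be closed.

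\begin{theorem}\label{thm-riem}
Let $(M,\alpha)$ have bounded geometry and let $N\subsetneq M$ be a closed coisotropic submanifold transverse to $\xi$. If its characteristic foliation is Riemannian, then $\delta_\alpha$ is non-degenerate on $\mathcal L(N)$.
\end{theorem}

The case of a fibration is the contact counterpart of Theorem 1.4(i) in \cite{Ush14}.

\begin{remark}
The proof of Theorem \ref{thm-energy} uses neither contact homology nor the compactness theorem of symplectic field theory. Several of its ingredients are borrowed. Strips whose boundary condition moves away and returns go back to the arguments of Chekanov \cite{Che98} and Oh \cite{Oh97}. Testing against a small compact Lagrangian is Usher's device \cite{Ush14,Ush21}. Immersed boundary conditions with a lift are used as in \cite{Aka15}. Section \ref{sec-cutoff} is a version of the Lagrangian trace of a Legendrian isotopy \cite{EG98}, which also appears in \cite{DRS24}.

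The known obstacle to such a direct argument, explained in \cite{Can23}, is that a moving Legendrian can acquire arbitrarily short Reeb chords, along which curves escape to the negative end of the symplectization. We overcome it with Proposition \ref{prop-area}, a scale-invariant area bound for each {\it connected} piece of a strip. It takes the place of the action windows in \cite{DRS24}. Area bounds for connected pieces of curves appear, in another setting, in the work of Fish and Hofer \cite{FH23}.
\end{remark}

\begin{remark}
We do not prove that $\delta_\alpha$ is non-degenerate for all closed coisotropic submanifolds. Near a point where $TN\subset\xi$ the leaves may fail to be tame, and above dimension $n+1$ unbounded holonomy may destroy tameness as well. For closed connected submanifolds of a closed contact $5$-manifold, the only undecided case is now that of coisotropic $3$-manifolds which are somewhere tangent to $\xi$.
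\end{remark}

\section{Preliminaries and notation}\label{sec-prelim}

From now on $(M,\alpha)$ has bounded geometry. A closed submanifold is compact and has no boundary. The Reeb field is $R_\alpha$, and the contact vector field of $H$ is determined by $\alpha(X_H)=H$ and $i_{X_H}d\alpha=dH(R_\alpha)\alpha-dH$.

\subsection{Symplectization}
On $SM=\R\times M$, with first coordinate $\theta$ (the {\it height}), put $\lambda=e^\theta\alpha$ and $\omega=d\lambda$. Hamiltonian vector fields satisfy $i_{X_G}\omega=-dG$. Extend $J|_\xi$ to $SM$ by $J\partial_\theta=R_\alpha$. Norms and distances refer to the translation-invariant metric $\hat g=d\theta^2+g$ unless we say otherwise. We have $\omega(\cdot,J\cdot)=e^\theta\hat g$.

Let $u(s,t)$ solve $\partial_su+J\partial_tu=0$. Write $w=\theta\circ u$ and $|du|=|\partial_su|=|\partial_tu|$. Then
\begin{equation}\label{eq-alpha}
u^*\alpha=w_s\,dt-w_t\,ds,\qquad u^*d\alpha=\Delta w\;ds\wedge dt\geq0,
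\end{equation}
\begin{equation}\label{eq-omega}
u^*\omega=e^w|du|^2\,ds\wedge dt\geq e^w|\nabla w|^2\,ds\wedge dt .
\end{equation}

For a tame immersion $\iota$, put $L=\R\times\Lambda$ and $j={\rm id}\times\iota:L\to SM$, so that $j^*\lambda=0$. We use Definition \ref{dfn-tame} through two standard consequences. First, in normal coordinates of a fixed radius about any point of $SM$, the derivatives of $\hat g$, $\alpha$ and $J$ of each order are uniformly bounded. Second, $j$ embeds each intrinsic ball of $L$ of a fixed radius as a graph over its tangent space, again with uniformly bounded derivatives. We call these graphs {\it sheets}.

\subsection{Analytic tools}
We quote two standard facts.

\begin{itemize}
\item[(E)] Let $v_k$ be $J_k$-holomorphic maps from a disc or a half-disc to a coordinate chart, bounded in $C^1$, with $J_k\to J_\infty$ in $C^\infty$. For a half-disc, suppose that the straight boundary is mapped to totally real submanifolds which converge in $C^\infty$ to a totally real submanifold. Then a subsequence converges in $C^\infty_{\rm loc}$, up to the straight boundary (Theorem B.4.2 in \cite{MS12}, after straightening the submanifolds). By passing to graphs, one may let the boundary condition depend smoothly on the boundary point.
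\item[(D)] Let $\mathcal S_\nu$, $\nu\in[0,1]$, be a smooth family of Fredholm sections of a Banach bundle over a connected separable Banach manifold admitting smooth bump functions. Suppose that $\{(\nu,u)\mid\mathcal S_\nu(u)=0\}$ is compact, and that $\mathcal S_0$ has exactly one zero, at which its linearization is invertible. Then $\mathcal S_1$ has a zero.
\end{itemize}
Fact (D) is the homotopy invariance of the mod $2$ degree \cite{Sma65}. If it failed, a small finite-dimensional perturbation near the zero set would give a compact $1$-manifold with one boundary point.

\section{Slow cut-off}\label{sec-cutoff}

Let $H_\tau$, $\tau\in[0,1]$, be a contact Hamiltonian supported in a compact set $C\subset M$, with $|H_\tau|\leq h$ everywhere. Let $\phi_\tau$ be its flow, and let $\tilde\phi_\tau$ be the lifted flow on $SM$, generated by $e^\theta H_\tau$. Choose
\[
T\geq\max\{1,\ 2\max|dH_\tau(R_\alpha)|\}.
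\]
Fix a smooth non-decreasing function $\chi$ which is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and set
\[
a(\tau)=-2-T(1-\tau),\qquad G_\tau=e^\theta\chi(\theta-a(\tau))H_\tau .
\]
The vector field
\begin{equation}\label{eq-XG}
X_{G_\tau}=\chi\cdot\big(X_{H_\tau}-dH_\tau(R_\alpha)\partial_\theta\big)+\chi' H_\tau R_\alpha
\end{equation}
is bounded, so it has a flow $\Phi_\tau$. We have no control on $T$ in terms of $h$. What matters is that the error in (3) below is of size $h/T$ and is spread over a range of heights of length $T+1$.

\begin{lemma}\label{lem-cutoff}
The flow $\Phi_\tau$ has the following properties.
\begin{itemize}
\item[(1)] It fixes every point outside $[-T-2,\infty)\times C$.
\item[(2)] If $\Phi_1(p)$ has height greater than $-1$, then $\Phi_1(p)=\tilde\phi_1(p)$.
\item[(3)] There is a smooth family of functions $F_\tau$ supported in $[-T-2,-1]\times C$, with $|F_\tau|\leq 6he^\theta/T$, for which the following holds. If $\gamma(s)$ is a path in $L$, $\beta(s)$ is a path in $[0,1]$, and $q(s)=\Phi_{\beta(s)}(j\gamma(s))$, then
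\begin{equation}\label{eq-bdry}
\lambda(q')=\frac{d}{ds}\big(F_{\beta(s)}(q(s))\big)+\beta'(s)\,G_{\beta(s)}(q(s)).
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
Item (1) holds because $G_\tau$ vanishes there. Along a trajectory, \eqref{eq-XG} gives $|\dot\theta|\leq T/2$. Hence $\zeta(\tau)=\theta(\Phi_\tau(p))-a(\tau)$ satisfies $\dot\zeta\leq-T/2$. If $\zeta(1)>1$, then $\zeta>1$ at all times, and (2) follows.

By Cartan's formula the Lie derivative of $\lambda$ along $X_{G_\tau}$ is the differential of $\lambda(X_{G_\tau})-G_\tau=e^\theta\chi'H_\tau$. Thus $\Phi_\tau^*\lambda=\lambda+dS_\tau$, where
\[
S_\tau(p)=\int_0^\tau\chi'(\zeta(\sigma))\,(e^\theta H_\sigma)(\Phi_\sigma(p))\,d\sigma .
\]
Put $F_\tau=S_\tau\circ\Phi_\tau^{-1}$. Since $j^*\lambda=0$,
\[
\lambda(q')=\beta'\lambda(X_{G_\beta})+dS_\beta((j\gamma)'),
\]
while
\[
\frac{d}{ds}S_\beta(j\gamma)=\beta'\big(\lambda(X_{G_\beta})-G_\beta\big)(q)+dS_\beta((j\gamma)').
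\]
Subtracting gives \eqref{eq-bdry}.

The integrand of $S_\tau$ vanishes unless $0<\zeta<1$. This period lasts at most $2/T$. During it the height stays in $[-T-2,-1]$ and changes by at most $1$, and afterwards the point is at rest. This gives the statement on the support. Moreover $\int\chi'(\zeta)\,d\sigma\leq2/T$, so $|F_\tau|\leq e^{\theta+1}\cdot2h/T\leq6he^\theta/T$.
\end{proof}

\section{Holomorphic strips}

\subsection{Local analysis}\label{ss-local}
For $y\in\Lambda$ write $x=\iota(y)$, $\hat y=(\frac12,y)\in L$ and $\hat x=j(\hat y)$. Let $B(\rho)\subset\C^{n+1}$ be the open ball of radius $\rho$. Straightening the sheet through $\hat y$ and applying Moser's method gives a symplectic chart
\[
\psi_y:B(\rho_0)\to(0,1)\times M,\qquad\psi_y(0)=\hat x,
\]
which maps $\R^{n+1}\cap B(\rho_0)$ into that sheet. The data are uniformly bounded, so $\rho_0$ and the bounds on the derivatives of $\psi_y^{\pm1}$ can be taken independent of $y$.

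Fix a Lagrangian torus $K_1\subset\C^{n+1}$, a product of closed curves, which agrees with $i\R^{n+1}$ inside $B(2)$. For a small $r_0\in(0,1)$ and $0<r\leq r_0$, let
\[
K=\psi_y(rK_1)\subset(0,1)\times M .
\]
Let $P\subset L$ be the compact neighborhood of $\hat y$ that corresponds to $\R^{n+1}\cap\overline{B(r)}$. There is $b\in(0,1)$, independent of $y$ and $r$, such that
\begin{itemize}
\item[(K1)] $\dist(j(\partial P),K)>br$;
\item[(K2)] the closed $br$-neighborhood of $j(P)$ lies in $\psi_y(B(2r))$;
\item[(K3)] $K\subset(0,1)\times V$, where $V\subset M$ is the open ball of radius $r/b$ about $x$.
\end{itemize}
We take $r_0$ smaller than the radii of the normal coordinates and of the sheets.

\begin{lemma}\label{lem-eps}
There is $\hbar\in(0,1]$, independent of $y$ and $r$, with the following property. Let $\Sigma$ be the intersection of the closed disc of radius $\rho$ about $z_0\in\C$ with a closed half-plane containing $z_0$. Let $v:\Sigma\to SM$ be $J$-holomorphic. On the straight part of $\partial\Sigma$, if there is one, suppose that $v$ either takes values in $K$ or lifts to a path in $L$. If
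\[
\int_\Omega v^*\omega\leq\hbar r^2\exp\big(\max_\Omega\theta\circ v\big)
\]
for every compact connected $\Omega\subset\Sigma$, then $\rho\,|dv(z_0)|\leq br/3$.
\end{lemma}

\begin{proof}
We may assume $\rho=1$ and $z_0=0$. Suppose there are counterexamples $v_k$, with parameters $y_k$, $r_k$ and $\hbar_k\to0$. Let $z_k$ maximize $(1-|z|)|dv_k(z)|$, and put $\varepsilon_k=(1-|z_k|)/2$. Then $\varepsilon_k|dv_k(z_k)|>br_k/6$, and $|dv_k|\leq2|dv_k(z_k)|$ within distance $\varepsilon_k$ of $z_k$.

Rescale the disc of radius $br_k/(6|dv_k(z_k)|)$ about $z_k$ to unit size. This gives maps $\tilde v_k$, each defined on the intersection of the unit disc with a half-plane, such that
\[
|d\tilde v_k(0)|=br_k/6,\qquad|d\tilde v_k|\leq br_k/3 .
\]
The height of $\tilde v_k$ varies by at most $1$. So the hypothesis and \eqref{eq-omega} give $\int|d\tilde v_k|^2\leq e\hbar_kr_k^2$.

Write $\tilde v_k$ in normal coordinates at $\tilde v_k(0)$, dilated by $1/r_k$. The resulting maps are bounded in $C^1$. Their derivatives have norm $b/6$ at the origin and tend to zero in $L^2$. In these coordinates $J$, the sheets and $K$ have uniformly bounded geometry. A boundary lift to $L$ has length less than $r_k$, so it stays in a single sheet. By (E) a subsequence converges in $C^1$ near the origin, which is a contradiction.
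\end{proof}

Note that the lemma only involves one sheet at a time. It is therefore irrelevant that other sheets may accumulate on this one or cross it.

\subsection{Area estimates}
Fix $y$ and $r$ as above, and $H$ as in Section \ref{sec-cutoff} with $h\leq1/30$. Let $\beta:\R\to[0,1]$ be smooth and compactly supported, with
\begin{equation}\label{eq-slow}
\int_\R|\beta'|\,ds\leq2,\qquad|\beta'|\leq e^{-T-3}.
\end{equation}

\begin{dfn}
Let $Z=\R\times[0,1]$. A {\it $\beta$-strip} is a pair of smooth maps $u:Z\to SM$ and $\gamma:\R\to L$ such that $u$ is $J$-holomorphic with finite area,
\[
u(s,0)=\Phi_{\beta(s)}(j\gamma(s)),\qquad u(s,1)\in K,
\]
$u(s,\cdot)\to\hat x$ uniformly and $\gamma(s)\to\hat y$ as $s\to\pm\infty$, and the loop $u(\cdot,1)$ is contractible in $K$.
\end{dfn}

We call $\{t=0\}$ the {\it bottom} of $Z$ and $\{t=1\}$ its {\it top}.

\begin{lemma}\label{lem-total}
Every $\beta$-strip satisfies $w\leq2$ and
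\begin{equation}\label{eq-total}
\int_Zu^*\omega=\int_\R\beta'(s)\,G_{\beta(s)}(u(s,0))\,ds\leq15h .
\end{equation}
\end{lemma}

\begin{proof}
The function $f=w+t-1$ is subharmonic by \eqref{eq-alpha}. It is less than $1$ on the top and near both ends. If $\sup f>1$, then the supremum is attained at a bottom point, and $w>2$ there. At this point \eqref{eq-bdry} reads $\alpha(\partial_su)=\beta'H_\beta$. So $f_t=1-\beta'H_\beta>0$, which is impossible at a maximum. Hence $w\leq2$.

The closed form $\lambda|_K$ has integral zero over the contractible loop $u(\cdot,1)$. Stokes' theorem and \eqref{eq-bdry} give the equality in \eqref{eq-total}, and the integral is at most $2e^2h\leq15h$.
\end{proof}

Since $\omega$ decays at the negative end, \eqref{eq-total} says little about the low parts of a strip. The next estimate is the key step of the paper. Its constant does not depend on $T$.

\begin{prop}\label{prop-area}
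For every $\beta$-strip and every compact connected set $\Omega\subset Z$,
\[
\int_\Omega u^*\omega\leq80h\,\exp\big(\max_\Omega w\big).
\]
\end{prop}

\begin{proof}
Let $\sigma_0=\max_\Omega w$. If $\sigma_0\geq-1$, the claim follows from \eqref{eq-total}. So assume $\sigma_0<-1$. Call $\sigma\in(\sigma_0,-1)$ {\it regular} if it is a regular value both of $w$ and of $w(\cdot,0)$. By Sard's theorem almost every $\sigma$ is regular. The set $\{w\leq\sigma\}$ is compact and misses the top.

\medskip
{\it Case I: $\sigma_0\geq-T-3$.} For regular $\sigma$, the level $\{w=\sigma\}$ is a finite disjoint union of circles and of arcs with both ends on the bottom. Each of them cuts off a closed disc from $Z$. The maximal such discs are pairwise disjoint. Their complement $U_\sigma$ is connected, contains the top and misses the level, so $w>\sigma$ on $U_\sigma$.

Let $D_\sigma$ be the maximal disc that contains $\Omega$. Its boundary consists of a {\it single} level curve $\Gamma_\sigma$ and a possibly empty interval $I_\sigma$ of the bottom. The function $w$ may exceed $\sigma$ inside $D_\sigma$, but its outward normal derivative along $\Gamma_\sigma$ is positive. Using \eqref{eq-alpha}, put
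\[
A(\sigma)=\int_{D_\sigma}u^*\omega,\qquad
\ell(\sigma)=\int_{\Gamma_\sigma}u^*\alpha=\int_{\Gamma_\sigma}|\nabla w| .
\]
If $\sigma<\sigma'$ are regular, then $\overline{U_{\sigma'}}$ is connected, contains the top and misses $\{w=\sigma\}$. So it lies in $U_\sigma$, and therefore $D_\sigma\subset D_{\sigma'}\setminus\Gamma_{\sigma'}$. By \eqref{eq-omega} and the coarea formula,
\begin{equation}\label{eq-coarea}
A(\sigma')-A(\sigma)\geq\int_\sigma^{\sigma'}e^\kappa\ell(\kappa)\,d\kappa .
\end{equation}

We claim that $I_\sigma$ has length at most $1$. For $s\in I_\sigma$ the segment $\{s\}\times[0,1]$ meets $\Gamma_\sigma$, where $w<-1$, and ends on the top, where $w>0$. By Cauchy--Schwarz,
\[
\int_0^1e^ww_t^2\,dt\geq\big(2-2e^{-1/2}\big)^2>\tfrac12 .
\]
So $|I_\sigma|\leq2\int_Zu^*\omega\leq30h\leq1$.

Now apply Stokes' theorem to $D_\sigma$ and use \eqref{eq-bdry} on $I_\sigma$. The functions $F_\tau$ contribute only at the two endpoints of $I_\sigma$, which have height $\sigma$. The remaining term is at most $e^{-T-3}e^2h$, by \eqref{eq-slow} and Lemma \ref{lem-total}. Hence
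\begin{equation}\label{eq-stokes}
|A(\sigma)-e^\sigma\ell(\sigma)|\leq\epsilon(\sigma):=\frac{12h}{T}\,e^\sigma\,\mathbf 1_{[-T-2,-1]}(\sigma)+8he^{-T-3}.
\end{equation}
Extend $A$ to a monotone function on $(\sigma_0,-1)$. By \eqref{eq-coarea} and \eqref{eq-stokes} we have $dA\geq(A-\epsilon)\,d\sigma$ as measures. Equivalently, $d(e^{-\sigma}A)\geq-e^{-\sigma}\epsilon\,d\sigma$. Integrating from a regular $\sigma$ up to $-1$, and using $A\leq15h$, we get
\[
e^{-\sigma}A(\sigma)\leq15eh+\frac{12h(T+1)}{T}+8h\leq80h .
\]
Since $\Omega\subset D_\sigma$, the claim follows by letting $\sigma\to\sigma_0$.

\medskip
{\it Case II: $\sigma_0<-T-3$.} For regular $\sigma<-T-2$, let $\Omega_\sigma$ be the component of $\{w\leq\sigma\}$ that contains $\Omega$. By Lemma \ref{lem-cutoff}(1), $u^*\alpha$ vanishes along the bottom part of $\partial\Omega_\sigma$. On the rest of the boundary $w=\sigma$. Applying Stokes' theorem twice,
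\[
e^{-\sigma}\int_{\Omega_\sigma}u^*\omega=\int_{\partial\Omega_\sigma}u^*\alpha=\int_{\Omega_\sigma}u^*d\alpha .
\]
The right side is non-decreasing in $\sigma$ by \eqref{eq-alpha}. For $\sigma\in(-T-3,-T-2)$ the left side is at most $80h$, by Case I applied to $\Omega_\sigma$. So it is at most $80h$ for all smaller regular $\sigma$ too, and we let $\sigma\to\sigma_0$.
\end{proof}

\subsection{Compactness}
If $\beta$ satisfies \eqref{eq-slow}, then so does $\nu\beta$ for $\nu\in[0,1]$. Below, Sobolev norms on the ends of $Z$ are computed in the chart $\psi_y$.

\begin{prop}\label{prop-compact}
Suppose $h\leq\hbar r^2/80$, and fix $\beta$ as in \eqref{eq-slow}. Then the set of triples $(\nu,u,\gamma)$, where $\nu\in[0,1]$ and $(u,\gamma)$ is a $\nu\beta$-strip, is compact in the $W^{1,4}$-topology.
\end{prop}

\begin{proof}
By Proposition \ref{prop-area}, all these strips satisfy the area hypothesis of Lemma \ref{lem-eps}. The constants in this proof may depend on $H$, $T$ and $\beta$.

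\medskip
{\it Step 1: the ends.} Choose $s_0$ such that $\beta$ vanishes for $|s|\geq s_0-1$. Lemma \ref{lem-eps} with $\rho=1/3$ gives $|du|\leq br$ for $|s|\geq s_0$. For such $s$ the point $j\gamma(s)=u(s,0)$ is within $br$ of $K$, so $\gamma(s)\notin\partial P$ by (K1). Since $\gamma(s)\to\hat y$, it follows that $\gamma(s)\in P$. By (K2), both ends of $u$ lie in $\psi_y(B(2r))$. In this chart their boundary conditions are $\R^{n+1}$ and $i\R^{n+1}$.

The radial primitive $\lambda_0$ of the standard symplectic form vanishes on both subspaces. A path of length $l$ from one to the other stays within $2l$ of the origin. So the area $E(s)$ of $u$ over $[s,\infty)\times[0,1]$ satisfies, for $s\geq s_0$,
\[
E(s)=\Big|\int_{\{s\}\times[0,1]}u^*\lambda_0\Big|\leq C_1\int_0^1|\partial_tu|^2\,dt\leq-C_2E'(s).
\]
Thus $E(s)$ decays exponentially, uniformly in $u$, and the same holds at the other end. On the ends $|du|$ is bounded, and $|u(s,t)|$ is controlled by the length of $u(s,\cdot)$. Hence the $W^{1,4}$-norms of the tails tend to zero uniformly.

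\medskip
{\it Step 2: a gradient bound.} Suppose that $m_k=\max|du_k|\to\infty$ for a sequence of triples. By Step 1 the maximum is attained at some point $z_k$. Let $Q=[-T-2,2]\times C$. At a bottom point with $u_k(s,0)\notin Q$ we have $u_k(s,0)=j\gamma_k(s)$, by Lemmas \ref{lem-cutoff}(1) and \ref{lem-total}. If no bottom point within $1/m_k$ of $z_k$ were mapped to $Q$, then Lemma \ref{lem-eps} with $\rho=1/m_k$ would give $1\leq br/3$, which is false. So there is such a point $s_k$. Put
\[
v_k(z)=u_k(s_k+z/m_k).
\]
Then $|dv_k|\leq1$, with equality somewhere in the closed unit half-disc, and $v_k(0)$ lies in the compact set $Q$.

After passing to a subsequence, the functions $s\mapsto\nu_k\beta(s_k+s/m_k)$ converge in $C^\infty_{\rm loc}$ to a constant $\tau$. The rescaled lifts to $L$ have locally bounded speed, so each of them locally stays in one sheet. By (E), a further subsequence converges in $C^\infty_{\rm loc}$ to a non-constant $J$-holomorphic map $v$ of the closed upper half-plane. It has finite area and height at most $2$. Passing to the limit in \eqref{eq-bdry}, we see that the primitive $\mu=\lambda-dF_\tau$ of $\omega$ vanishes on $\partial_sv(s,0)$.

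In the metric $e^\theta\hat g$ the form $\lambda$ has norm $e^{\theta/2}$, and $F_\tau$ has compact support. So $\mu$ is bounded in this metric on $\{\theta\leq2\}$. Let $l(\rho)$ be the length, in the same metric, of the restriction of $v$ to the semicircle of radius $\rho$. Then
\[
\int_{|z|\leq\rho}v^*\omega\leq C_3\,l(\rho),\qquad
\int_1^\infty\frac{l(\rho)^2}{\rho}\,d\rho\leq\pi\int v^*\omega<\infty .
\]
The second inequality gives $\liminf_{\rho\to\infty}l(\rho)=0$. The first then shows that $v$ has zero area, which is a contradiction.

\medskip
{\it Step 3: conclusion.} The gradients are uniformly bounded and the top is mapped to $K$, so all strips lie in one compact subset of $SM$. The paths $\gamma$ have bounded speed and lie in $P$ for $|s|\geq s_0$. As $L$ is complete, they lie in one compact subset of $L$. By (E), every sequence of triples has a subsequence converging in $C^\infty_{\rm loc}$. By Step 1 it converges in $W^{1,4}$, and the limit is again a triple of the same kind.
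\end{proof}

\section{Proof of Theorem \ref{thm-energy}}

\begin{proof}[Proof of Theorem \ref{thm-energy}]
Let $x=\iota(y)$, and assume that $d=\dist(x,\phi(\iota(\Lambda)))$ is positive. Put
\[
r=\min\{r_0,bd\},\qquad h=\hbar r^2/80 .
\]
We show that $\|\phi\|_\alpha\geq h$. This proves the theorem with $c=\hbar\min\{r_0,b\}^2/80$.

Suppose that $\|\phi\|_\alpha<h$. After a reparametrization of time, $\phi$ is generated by a compactly supported Hamiltonian with $|H_\tau|\leq h$ for all $\tau$. Let $T$ and $\Phi_\tau$ be as in Section \ref{sec-cutoff}, and let $K$ and $V$ be as in Subsection \ref{ss-local}. Since $r/b\leq d$, the set $\phi(\iota(\Lambda))$ misses $V$. By Lemma \ref{lem-cutoff}(2), $\Phi_1(j(L))$ misses the open neighborhood $(0,1)\times V$ of $K$. Let $d'>0$ be the distance from $K$ to the complement of this neighborhood in the metric $e^\theta\hat g$.

Choose $\beta$ satisfying \eqref{eq-slow} and equal to $1$ on an interval of length greater than $15h/(d')^2$. For a $\beta$-strip, every vertical segment over this interval has $e^\theta\hat g$-length at least $d'$. Its area would then exceed $15h$, contrary to \eqref{eq-total}. So there is no $\beta$-strip.

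We now use (D) to produce one. Consider the pairs $(u,\gamma)$ of class $W^{1,4}$ which satisfy the boundary and asymptotic conditions of a $0$-strip, and let $\mathcal B$ be the component of the constant pair $(\hat x,\hat y)$. Near a given pair, $\gamma$ is determined by $u$, so $\mathcal B$ has the same charts as for an embedded boundary condition. The exponent $4$ provides smooth bump functions. Define
\[
u_\nu(s,t)=\Phi_{(1-t)\nu\beta(s)}(u(s,t)),\qquad
\mathcal S_\nu(u,\gamma)=\partial_su_\nu+J\partial_tu_\nu ,
\]
and regard $\mathcal S_\nu(u,\gamma)$ as an element of $L^4(u^*TSM)$ by means of the differential of $\Phi$. By elliptic regularity, the zeros of $\mathcal S_\nu$ correspond to the $\nu\beta$-strips in this component. Their area is finite by Stokes' theorem for $\lambda_0$ on the ends.

The sheet through $\hat y$ meets $K$ transversally at $\hat x$. Hence the self-adjoint operator $J\partial_t$ on paths between their tangent spaces is invertible. By the linear theory for strips \cite{Flo88}, the sections $\mathcal S_\nu$ are Fredholm, and the translation-invariant linearization of $\mathcal S_0$ at the constant pair is an isomorphism. A $0$-strip has zero area by \eqref{eq-total}, so the constant pair is the only zero of $\mathcal S_0$. The total zero set is compact by Proposition \ref{prop-compact}. By (D) there is a $\beta$-strip, which is a contradiction.
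\end{proof}

\section{Rigid locus}

We need two facts about a closed subset $N\subsetneq M$. Their proofs in \cite{RZ20} apply without change to compactly supported isotopies of an open manifold.
\begin{itemize}
\item[(R1)] $\delta_\alpha$ is non-degenerate if and only if $R_N=N$, and $\delta_\alpha\equiv0$ if and only if $R_N=\emptyset$.
\item[(R2)] If $H\in C_c^\infty(M)$ vanishes on $N$, then its flow preserves $R_N$.
\end{itemize}
In (R1) the ``if'' parts are Proposition 1.9 in \cite{RZ20}. The converses follow from the definition and the transitivity of $\Cont_0(M,\xi)$ on $M$. Fact (R2) is shown in the proof of Proposition 8.5 in \cite{RZ20}, by approximating $H$ with functions that vanish near its zero set.

\subsection{Proof of Corollary \ref{cor-rigid}}
\begin{proof}
Let $\iota$ be tame with $\iota(\Lambda)\subset N$, and suppose $x\in\iota(\Lambda)\setminus R_N$. Then $x\notin N'=\psi^{-1}(N)$ for some $\psi\in\bar\Sigma_N$, and $\delta_\alpha(N,N')=0$. On the other hand, Theorem \ref{thm-energy} gives
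\[
\|\phi\|_\alpha\geq c\min\{1,\dist(x,N')\}^2>0
\]
whenever $\phi(N)=N'$. This is a contradiction. The second statement follows from (R1), because $R_N$ is closed.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}
Let $N$ be a closed submanifold transverse to $\xi$, and put $\mathcal D=TN\cap\xi$. If $H|_N=0$ and $x\in N$, then $X_H(x)$ lies in $\xi_x$ and is $d\alpha$-dual to $-dH|_{\xi_x}$. These covectors fill the annihilator of $\mathcal D_x$, so
\begin{equation}\label{eq-char}
\{X_H(x)\mid H\in C_c^\infty(M),\ H|_N=0\}=\mathcal D_x^{\perp_{d\alpha}} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-main}]
Let $\Lambda$ be the disjoint union of the complete leaves. It is an immersed Legendrian. Its second fundamental form is the restriction of a smooth tensor on $N$, namely the component of $\nabla_XY$ orthogonal to $\mathcal D$, for sections $X,Y$ of $\mathcal D$. The same is true of each covariant derivative of this form. Since $N$ is compact, $\Lambda$ is tame. By Corollary \ref{cor-rigid} all complete leaves lie in $R_N$.

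For the opposite inclusion we adapt the flow argument of \cite{RZ20}. Let $x\in R_N$. By (R2), the trajectory through $x$ of any $H$ vanishing on $N$ stays in $N$. So \eqref{eq-char} gives $\mathcal D_x^{\perp_{d\alpha}}\subset\mathcal D_x$, and the two spaces are equal since both have dimension $n$. Choose $H_1,\dots,H_n$ vanishing on $N$ whose vector fields form a basis of $\mathcal D_x$. For $a\in\R^n$ put $H_a=\sum a_iH_i$ and
\[
\Psi_x(a)=\phi^1_{H_a}(x)\in R_N .
\]
This map is an embedding near $a=0$, and
\[
\frac{\partial\Psi_x}{\partial a_i}=\int_0^1d\phi_{H_a}^{1-\tau}\Big(X_{H_i}\big(\phi^\tau_{H_a}(x)\big)\Big)\,d\tau .
\]
The trajectory lies in $N$, where $X_{H_i}\in\xi$, and contact flows preserve $\xi$. Hence $\Psi_x$ is tangent to $\xi$. It parametrizes an integral disc of $\mathcal D$ through $x$ which is contained in $R_N$.

Integral manifolds of $\mathcal D$ of dimension $n$ are locally unique, so these discs fit together into leaves that partition $R_N$. The same functions $H_i$ serve for all points of $R_N$ near $x$. As $R_N$ is compact, the discs can therefore be chosen of uniform size. It follows that every leaf in $R_N$ is complete. This proves the description of $R_N$.

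Item (2) now follows from (R1). For (1), note that $N$ is coisotropic exactly when $d\alpha$ vanishes on $\mathcal D$. By Frobenius' theorem and the compactness of $N$, this holds exactly when $N$ is a union of complete leaves. The inequality in (1) is Theorem \ref{thm-energy} applied to $\Lambda$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-riem}}
\begin{proof}
Write $\dim N=n+1+m$, and let $\mathcal F$ be the characteristic foliation, which has rank $n-m$. By \eqref{eq-char}, it is spanned by contact vector fields tangent to $N$, and their flows preserve $\mathcal D$. So $\mathcal D$ descends to each local leaf space. There it is a contact structure on a manifold of dimension $2m+1$, because $d\alpha$ is non-degenerate on $\mathcal D/T\mathcal F$.

Choose a bundle-like metric on $N$, so that the projections to the local leaf spaces are Riemannian submersions \cite{Rei59}. Fix $x\in N$, and let $\tilde F$ be the universal cover of the leaf through $x$. Let $W$ be a small ball in $(T_x\mathcal F)^\perp\subset T_xN$. For $q\in\tilde F$, linear holonomy gives an isometry $\Pi_q$ from the normal space at $x$ to the normal space at $q$. Define
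\[
\mathcal E:\tilde F\times W\to N,\qquad\mathcal E(q,v)=\exp_q(\Pi_qv).
\]
Since $N$ is compact, $\mathcal E$ is a local diffeomorphism when $W$ is small enough. Geodesics normal to the leaves project to geodesics in the local leaf spaces. Hence $\mathcal E$ maps each $\tilde F\times\{v\}$ into a leaf. It follows that $\mathcal E^*\mathcal D=T\tilde F\oplus\xi_0$ for a contact structure $\xi_0$ on $W$.

Take a closed Legendrian $\Lambda_0\subset(W,\xi_0)$ through $0$, for instance a small unknot, or a point if $m=0$. The restriction of $\mathcal E$ to $\tilde F\times\Lambda_0$ is a Legendrian immersion into $M$. Its image lies in $N$ and contains $x$.

It remains to check that it is tame. In leafwise normal coordinates about $q$, the map $\mathcal E$ depends only on the image of $q$ in $N$, on an orthonormal frame of $T_q\mathcal F$, and on the isometry $\Pi_q$. The dependence is smooth, and these data range over a compact manifold. So the second fundamental form and its derivatives are bounded, and the induced metric is comparable to the complete product metric on $\tilde F\times\Lambda_0$. Since $x$ was arbitrary, Corollary \ref{cor-rigid} finishes the proof.
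\end{proof}

\subsection{Examples}

\begin{ex}\label{ex-fol}
Let $Y^{n+1}$ be a closed connected manifold and $\eta$ a nowhere vanishing $1$-form on it. The graph $N_\eta$ of the ray field $\R_{>0}\eta$ in the cosphere bundle $S^*Y$ is transverse to the contact structure, and $\mathcal D$ corresponds to $\ker\eta$. By Theorem \ref{thm-main}, $\delta_\alpha$ is non-degenerate on $\mathcal L(N_\eta)$ if and only if $\eta\wedge d\eta=0$. Thus every co-oriented foliation of codimension one gives an example. It is pre-Lagrangian only if the foliation can be defined by a closed form.
\end{ex}

\begin{ex}\label{ex-mid}
In Example \ref{ex-fol}, take $Y=(\R/2\pi\Z)^3$ and $\eta=dq_3+\sin q_3\cos q_1\,dq_2$. Then $\eta\wedge d\eta$ vanishes exactly where $\sin q_1\sin q_3=0$. No open piece of $\{\sin q_1=0\}$ is an integral surface. So the rigid locus of $N_\eta$ consists of the two tori $\{q_3=0\}$ and $\{q_3=\pi\}$. Here $\delta_\alpha$ is degenerate but not identically zero, and the dichotomy fails in dimension $n+1$.
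\end{ex}

\begin{ex}\label{ex-sharp}
Near a point $x$ of an embedded Legendrian, choose coordinates in which it is the zero section of $J^1\R^n$ and $x=0$. Let $f$ be a compactly supported function with $df(0)\neq0$. For small $r$, a contact isotopy of norm $O(r^2)$ moves the zero section to the $1$-jet of $q\mapsto r^2f(q/r)$. The distance from $x$ to this Legendrian is at least a constant multiple of $r$. Hence the exponent $2$ in Theorem \ref{thm-energy} cannot be lowered.
\end{ex}

\end{document}
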